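# What the Dark Matter Time Series Can Measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** I show that the time series recorded in a search for ultralight bosonic dark matter (DM) depends on the quantum state only through the local velocity distribution. I allow any many-body state, evolve it with the Schrödinger equation, and assume that the Galactic potential is not known with infinite precision. In the limit where the coherence time is short compared with the propagation time, the signal is a Gaussian field plus one tone of independent random phase for each cold stream. No independence between modes, homogeneity, or choice of pointer basis is assumed. It follows that the flat time series proposed as the signature of incoherent DM cannot accompany a line of nonzero width. It also follows that the Gaussian model used in data analysis holds exactly when the coarse-grained velocity distribution is smooth. For a uniform tidal field I bound the departure of the power fluctuations from their Gaussian value at finite particle mass.

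## I. Introduction

Searches for ultralight bosonic dark matter (UBDM), such as the axion, model the local field as a sum of waves with random phases [1]. The signal power then varies by order unity over the coherence time, $\tau_c=\hbar/mv_0^2$, where $m$ is the particle mass and $v_0\approx220\text{ km s}^{-1}$. These variations affect the limits set by short experiments [2]. The quantum state of the halo is unknown, however, and simulations beyond mean field theory find that large quantum corrections smooth out the density [3,4].

Marsh [5] proposed to settle the matter in the laboratory. In that proposal a coherent state gives a fluctuating power. An incoherent state with the same line shape gives a constant power, provided that the pointer states are not coherent states.

Later work has described the measurement using quantum optics. Cheong, Rodd and Wang [6] obtained Gaussian statistics from the quantum central limit theorem. Bao *et al.* [7–9] showed that weak coupling hides nonclassical effects, while different classical ensembles remain distinguishable. Their baseline, the *virialized Gaussian hypothesis*, assumes that the modes are independent beyond some momentum scale, and they note that they know of no calculation establishing this [9]. It has thus remained open which time series a state with arbitrary correlations can produce.

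I answer this question by following the field through the Galactic potential just before it arrives. A change in the potential of order $1/m$ is enough to give each arrival velocity any desired phase. If such changes lie within the uncertainty of the potential, the signal acquires a large symmetry group, and this symmetry fixes its statistics.

Several ingredients are borrowed. Obtaining uniform phases from a slightly uncertain parameter is Poincaré's method of arbitrary functions [10]. That a small potential acts as a phase along classical rays is a standard consequence of Egorov's theorem [11]. Ingremeau and Vogel [12] used weak random potentials to derive Berry's Gaussian waves [13] from WKB initial states on negatively curved manifolds. Free evolution is known to produce Gaussian correlations from initial states that cluster [14,15]. The passage from a symmetry to a mixture follows the pattern of de Finetti's theorem [16]. The new point here is that the initial state is arbitrary.

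## II. A field model for any quantum state

I follow the field for a time $T$ before the measurement, and use units $\hbar=v_0=T=1$. The mass $m$ then equals $T/\tau_c$. For $T=1$ Myr this ratio is about $3\times10^5$ at $10^{-17}$ eV, and it grows in proportion to the mass. I therefore study the limit $m\to\infty$, treating the occupation number as a separate parameter.

The detector is at the origin at $t=0$. Near it I use the coordinates $y=mx$ and $\tau=mt$, which count de Broglie lengths and coherence times. The one-particle position and velocity operators are $Y=mx$ and $V=p/m=-i\nabla_y$. The nonrelativistic field at $t=0$ obeys $[\psi(y),\psi^\dagger(y')]=\delta(y-y')$.

Let $\nu$ be an upper bound on the mean number of particles per de Broglie volume. Introduce an auxiliary field $b$ in its vacuum, and define

$$
Z(y)=\frac{\psi(y)+b^\dagger(y)}{\sqrt{1+\nu}},\qquad Z(u)=\int \bar u(y)Z(y)\,d^3y . \tag{1}
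$$

The operators $Z$ and $Z^\dagger$ all commute. Thus, in every quantum state, $Z$ is an ordinary random field, whose law is the Husimi distribution. This law is specified by

$$
\chi(u)=\big\langle \exp[\,i\,\mathrm{Re}\,Z(u)]\big\rangle . \tag{2}
$$

The usual quantum characteristic function differs from $\chi$ by a known Gaussian factor, so no information has been discarded.

As in Refs. [1,5,9], I treat the field as free during the run itself. The signal is

$$
S(y,\tau)=\big[\Lambda(V)\,e^{-iV^2\tau/2}Z\big](y), \tag{3}
$$

where the passband $\Lambda$ is smooth, compactly supported, and equal to one for bound velocities. A linear amplifier records $S(0,\tau)$, or a spatial derivative of $S$, up to gain and independent noise. The power is $I(\tau)=|S(0,\tau)|^2$.

The incoherent model of Ref. [5] averages the density over many copies of the field with different phases. That procedure computes the expectation of $I(\tau)$, which is constant in any stationary ensemble, including the coherent one. Whether a single record is flat is decided by joint statistics such as the expectation of $I(0)I(\tau)$. These are what I compute.

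## III. Uncertain potential model

I make three assumptions. The symbol $\mathbb E$ denotes the average over the potential and over measurement outcomes.

**(i) Dynamics.** For $-1\le t\le0$ the particles move independently, with Hamiltonian $h=p^2/2m+m\Phi(x,t)$. The potential $\Phi$ is random and continuous in time, and its law does not depend on $m$. Writing $\Phi=\int\hat\Phi(\eta,t)e^{i\eta\cdot x}d^3\eta$, almost surely

$$
M=\sup_{-1\le t\le0}\int(1+|\eta|)^3|\hat\Phi(\eta,t)|\,d^3\eta<\infty . \tag{4}
$$

**(ii) Uncertainty.** There is an $L>0$ such that, for every smooth $\varphi$ with compact support in $\{|x|<L,\ -1<t<0\}$,

$$
d_{\rm TV}(\Phi,\Phi+\epsilon\varphi)\to0\quad\text{as }\epsilon\to0 . \tag{5}
$$

Here $d_{\rm TV}$ is the total variation distance between the laws of the two potential histories.

**(iii) State.** At $t=-1$ the DM has any density matrix. This may depend on $m$ and on the history of $\Phi$ up to that time. At $t=0$, the mean density obeys $\mathbb E\langle\psi^\dagger(y)\psi(y)\rangle\le\nu$ for all $y$, with $\nu=\nu(m)$ arbitrary.

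Assumption (iii) includes coherent, Fock, squeezed and cat states, with any correlations between modes. It also includes whatever self-gravity and decoherence produced before $t=-1$, in any pointer basis. Assumption (i) neglects DM interactions beyond the mean potential during the last interval only. For $m\gtrsim10^{-17}$ eV the relaxation time far exceeds the age of the Universe [5].

Assumption (ii) places no lower bound on the size of the uncertainty. For example, take any smooth, localised Galactic mass model and add $\kappa(x)\Xi(x,t)$ to its potential. Here $\kappa$ is a smooth cutoff equal to one for $|x|<L$, and $\Xi$ is a stationary Gaussian field with spectrum $P\propto(1+k^2+\omega^2)^{-8}$ and arbitrarily small amplitude. This satisfies Eq. (4). By the Cameron–Martin formula, the distance in Eq. (5) is at most a constant times $\epsilon\,(\int|\hat\varphi|^2/P)^{1/2}$.

Some assumption of this kind is unavoidable. If the potential is known exactly, any desired signal can be evolved backwards to define the initial state.

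The following estimate, which is not used in the proofs, indicates the relevant scale. An unknown mass $\delta M$ changes the phase of a passing wave by roughly $Gm\,\delta M/v_0$. The phase is uncertain by more than a radian when $\delta M\gtrsim10^4M_\odot\,(10^{-17}\text{ eV}/m)$.

## IV. Measuring the state of DM

### A. Preliminaries

The coarse-grained velocity distribution in a ball of radius $R$ is encoded in

$$
G_R(z)=\frac{3}{4\pi R^3}\int_{|y|<R}\overline{S(y,0)}\,S(y+z,0)\,d^3y . \tag{6}
$$

Suppose the law of $S$ is translation invariant with finite variance. The ergodic theorem then gives, almost surely and in $L^1$,

$$
\lim_{R\to\infty}G_R(z)=\int e^{iv\cdot z}\mu(dv), \tag{7}
$$

where $\mu$ is the spectral measure of the ergodic component to which the realisation belongs. I call the random measure $\mu$ the *local velocity distribution*. It includes a vacuum contribution that vanishes for $\nu\to\infty$. Split it as

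$$
\mu=\mu_c+\sum_j r_j^2\,\delta_{v_j}, \tag{8}
$$

where $\mu_c$ has no atoms. The atoms are cold streams or condensates.

**Theorem 1.** *Assume (i)–(iii). Every sequence $m\to\infty$ has a subsequence along which $S$ converges in law, in the topology of uniform convergence on bounded sets of $(y,\tau)$. Every such limit is translation invariant and, conditional on its local velocity distribution,*

$$
S(y,\tau)=S_c(y,\tau)+\sum_j r_j\,e^{i(v_j\cdot y-v_j^2\tau/2+\delta_j)} . \tag{9}
$$

*Here $S_c$ is the circular complex Gaussian free field with spectral measure $\mu_c$, and the $\delta_j$ are uniform phases. The field $S_c$ and the phases are mutually independent given $\mu$.*

### B. The heart of the argument

Write $\chi^\Phi$ for Eq. (2) in a given potential, and $\chi_m=\mathbb E\chi^\Phi$. The first step shows that the phase of each velocity is erased.

**Lemma 1.** *For every real, smooth, compactly supported $\Theta$ and every Schwartz function $u$,*

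$$
\chi_m(e^{i\Theta(V)}u)-\chi_m(u)\to0\quad\text{as }m\to\infty,
$$

*uniformly over the states allowed by (iii).*

*Proof.* Take a small $s>0$ and a smooth function $\beta\ge0$ with unit integral, supported in $(-2s,-s)$. Set

$$
\varphi(x,t)=\beta(t)\,\Theta(x/t).
$$

For small $s$ this is supported in the region of assumption (ii). A particle arriving with velocity $v$ travels along $x\approx vt$, so it should acquire a phase set by $\Theta(v)$.

Adding $\varphi/m$ to $\Phi$ adds $\varphi$ to $h$. Let $U(t)$ and $U'(t)$ be the one-particle propagators from $0$ to $t$ without and with this addition. Define $X(t)=U^\dagger xU$ and $W(t)=U^\dagger U'$. Then

$$
i\partial_tW=\beta(t)\,\Theta(X(t)/t)\,W,\qquad W(0)=1 . \tag{10}
$$

The addition does not change the state at $t=-1$. Writing $W=W(-1)$, we therefore have the exact relation $\chi^{\Phi+\varphi/m}(u)=\chi^\Phi(Wu)$. Since $|\chi^\Phi|\le1$,

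$$
|\chi_m(u)-\mathbb E\chi^\Phi(Wu)|\le2\,d_{\rm TV}(\Phi,\Phi+\varphi/m). \tag{11}
$$

It remains to control $e=Wu-e^{i\Theta(V)}u$. Fix $M_0\ge1$, restrict to potentials with $M\le M_0$, and take $sM_0$ below a small absolute constant. Below, $c$ denotes constants depending only on $\Theta$ and $u$.

*Size of $e$.* The Heisenberg equations give

$$
X(t)=\frac Ym+Vt+\Delta(t),\qquad
\Delta(t)=-\int_0^t(t-t')\,\nabla\Phi(X(t'),t')\,dt', \tag{12}
$$

so $\|\Delta(t)\|\le M_0t^2/2$. The function $w(t)=\exp[i\Theta(V)\int_t^0\beta]\,u$ solves Eq. (10) with $V$ in place of $X/t$. Duhamel's formula gives

$$
\|e\|\le\int\beta(t)\,\big\|[\Theta(X/t)-\Theta(V)]\,w(t)\big\|\,dt .
$$

Expand $\Theta$ in plane waves and use

$$
e^{i\eta\cdot X/t}-e^{i\eta\cdot V}
=i\int_0^1 e^{i(1-r)\eta\cdot X/t}\;\frac{\eta\cdot(Y/m+\Delta)}{t}\;e^{ir\eta\cdot V}\,dr .
$$

We have $Ye^{ir\eta\cdot V}=e^{ir\eta\cdot V}(Y-r\eta)$ and $\|Yw(t)\|\le c$. Also $s\le|t|\le2s$ on the support of $\beta$, and $\hat\Theta$ decays rapidly. Hence

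$$
\|e\|\le c\left(\frac1{ms}+M_0s\right). \tag{13}
$$

*Tails of $e$.* Let $\partial=[Y_j,\,\cdot\,]$ for a fixed component $j$. The same plane-wave expansion shows that, for a function $F$,

$$
\|\partial F(X)\|\le c\,\|\eta\hat F\|_1\,\|\partial X\|,
$$

$$
\|\partial^2F(X)\|\le c\,\|\eta\hat F\|_1\,\|\partial^2X\|+c\,\big\||\eta|^2\hat F\big\|_1\,\|\partial X\|^2 .
$$

Apply these to $F=\nabla\Phi$ in Eq. (12), using $[Y_j,V_k]=i\delta_{jk}$. For $|t|\le2s$,

$$
\|\partial X(t)\|\le|t|+cM_0\int_t^0|t-t'|\,\|\partial X(t')\|\,dt',
$$

$$
\|\partial^2X(t)\|\le cM_0\int_t^0|t-t'|\,\big(\|\partial^2X(t')\|+\|\partial X(t')\|^2\big)\,dt' .
$$

Since $M_0s^2$ is small, these give $\|\partial X\|\le2|t|$ and $\|\partial^2X\|\le cM_0t^4$. The bounds hold for each Picard iterate of Eq. (12), which also shows that the commutators are bounded in the first place.

Now take $F(X)=\Theta(X/t)$. Both $\partial\Theta(X/t)$ and $\partial^2\Theta(X/t)$ have norm at most $c$. By Eq. (10) and $\int\beta=1$, so do $\partial W$ and $\partial^2W$. The identity

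$$
Y_j^2Wu=WY_j^2u+2(\partial W)Y_ju+(\partial^2W)u
$$

then gives $\|(1+Y^2)e\|\le c$. By Hölder's inequality,

$$
\|e\|_*\equiv\|(1+Y^2)^{7/8}e\|\le\|e\|^{1/8}\,\|(1+Y^2)e\|^{7/8}\le c\,\|e\|^{1/8}. \tag{14}
$$

*Effect on the signal.* In any state, the Cauchy–Schwarz inequality gives

$$
\langle|Z(e)|^2\rangle\le(1+D_\Phi)\,\|e\|_*^2,\qquad
D_\Phi=\int\frac{\langle\psi^\dagger(y)\psi(y)\rangle}{1+\nu}\,\frac{d^3y}{(1+y^2)^{7/4}} . \tag{15}
$$

The weight is integrable, so $\mathbb ED_\Phi\le c$ by (iii). We also have $|\chi^\Phi(u_1+e)-\chi^\Phi(u_1)|\le\langle|Z(e)|^2\rangle^{1/2}$ for any $u_1$. Combining Eqs. (11) and (13)–(15),

$$
\begin{aligned}
|\chi_m(u)-\chi_m(e^{i\Theta(V)}u)|\le{}&2\,d_{\rm TV}(\Phi,\Phi+\varphi/m)+2\Pr(M>M_0)\\
&+c\left(\frac1{ms}+M_0s\right)^{1/8}.
\end{aligned}\tag{16}
$$

The right-hand side does not involve the state. Let $m\to\infty$, then $s\to0$, then $M_0\to\infty$. ∎

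The second step identifies all fields with this symmetry.

**Lemma 2.** *Let $S$ be a continuous, band-limited, translation-invariant random free field with finite variance. Suppose its law is invariant under $e^{i\Theta(V)}$ for every real, smooth, compactly supported $\Theta$. Then $S$ has the form (9).*

*Proof.* The filter $e^{i\Theta(V)}$ commutes with translations and preserves the spectral measure of each ergodic component. It therefore leaves $\mu$ unchanged. Hence, almost surely, the law of $S$ conditional on $\mu$ is invariant under a countable dense set of such filters.

From now on I condition on $\mu$. In the spectral representation,

$$
S(y,\tau)=\int e^{i(v\cdot y-v^2\tau/2)}\zeta(dv),\qquad
\mathbb E\Big|\int g\,d\zeta\Big|^2=\int|g|^2d\mu .
$$

By approximation in $L^2(\mu)$, the law of $\zeta$ is invariant under multiplication by $e^{i\Theta(v)}$ for every bounded measurable $\Theta$.

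Every ergodic component now has spectral measure $\mu$. So, for bounded measurable $g$,

$$
\Big|\int g\,e^{iv\cdot y}d\zeta\Big|^2\ \text{averaged over }|y|<R\ \longrightarrow\ \int|g|^2d\mu\quad\text{in }L^1 . \tag{17}
$$

Taking $g$ to be the indicator of $\{v_j\}$ shows that $|\zeta(\{v_j\})|=r_j$ almost surely.

Fix a bounded $g$. Partition the passband into dyadic cubes of diameter $d$, and remove the atoms from them to form cells $K$. Define

$$
S_K(y)=\int_Kg\,e^{iv\cdot y}d\zeta,\qquad \sigma_K=\int_K|g|^2d\mu_c .
$$

Assigning independent uniform phases to all atoms and cells does not change the law. Therefore

$$
\mathbb E\,e^{i\,\mathrm{Re}\int g\,d\zeta}
=\prod_jJ_0\big(r_j|g(v_j)|\big)\;\mathbb E\prod_KJ_0\big(|S_K(0)|\big). \tag{18}
$$

Let $B$ be a fixed dyadic cube, and put $\sigma_B=\sum_{K\subset B}\sigma_K$. I claim that

$$
\sum_{K\subset B}|S_K(0)|^2\to\sigma_B\quad\text{in }L^1\text{ as }d\to0 . \tag{19}
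$$

By Eq. (17), the average of $|\sum_{K\subset B}S_K(y)|^2$ over $|y|<R$ is within $\varepsilon(R)$ of $\sigma_B$ in $L^1$. Here $\varepsilon(R)\to0$, and $\varepsilon(R)$ does not depend on $d$. Averaging over the cell phases removes the cross terms, and by Jensen's inequality it does not increase the error. So the spatial average of $\sum_{K\subset B}|S_K(y)|^2$ is also within $\varepsilon(R)$ of $\sigma_B$.

For any $v_K\in K$ and $|y|<R$,

$$
\mathbb E\,|e^{-iv_K\cdot y}S_K(y)-S_K(0)|^2\le d^2R^2\sigma_K .
$$

It follows that $\mathbb E\big||S_K(y)|^2-|S_K(0)|^2\big|\le2dR\,\sigma_K$. The total error in Eq. (19) is thus at most $\varepsilon(R)+2dR\,\sigma_B$. Letting $d\to0$ and then $R\to\infty$ proves the claim.

Since $\mu_c$ has no atoms, the passband can be covered by finitely many dyadic cubes $B$ with every $\sigma_B$ as small as we wish. Equation (19) then shows that $\max_K|S_K(0)|\to0$ in probability. Using $\ln J_0(r)=-r^2/4+O(r^4)$ and bounded convergence in Eq. (18),

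$$
\mathbb E\,e^{i\,\mathrm{Re}\int g\,d\zeta}
=\exp\Big(-\frac14\int|g|^2d\mu_c\Big)\prod_jJ_0\big(r_j|g(v_j)|\big).
$$

This is the characteristic functional of Eq. (9). ∎

*Proof of Theorem 1.* Each derivative of $S$ has the form $Z(u)$ with $u$ a Schwartz function. Equation (15), applied around any point, bounds its second moment uniformly in $m$ and $y$, and locally uniformly in $\tau$. By Sobolev embedding the laws of $S$ are tight, so convergent subsequences exist. Their limits have finite variance by Fatou's lemma.

On band-limited fields, the filter $e^{i\Theta(V)}$, free time evolution, and any smooth band cutoff are convolutions with Schwartz kernels. The uniform moment bound lets us truncate these convolutions, so they commute with the limit in law. Each limit is therefore a band-limited free field, and by Lemma 1 it is invariant under every $e^{i\Theta(V)}$.

Choosing $\Theta(v)=v\cdot y_0$ on the passband gives translation invariance. Lemma 2 completes the proof. ∎

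### C. What the power can reveal

Let $n$ be the total mass of $\mu$, and let $g(\tau)=\int e^{-iv^2\tau/2}\mu(dv)$ be the Fourier transform of the line shape. In Eq. (9), the Gaussian part has no fourth cumulant, and each tone contributes $-r_j^4$. Hence every limit obeys

$$
\mathbb E[I(0)I(\tau)\,|\,\mu]=n^2+|g(\tau)|^2-\sum_jr_j^4 . \tag{20}
$$

The last term does not depend on $\tau$, so

$$
\boxed{\ \mathbb E\big[(I(\tau)-I(0))^2\,\big|\,\mu\big]=2\big(n^2-|g(\tau)|^2\big).\ } \tag{21}
$$

The variation in power is fixed by the line shape alone. It vanishes for all $\tau$ only if $\mu$ is concentrated on a single speed, that is, if the line has zero width. The combination of a virial linewidth and a flat power, proposed in Ref. [5], does not occur for any initial state.

The time series does retain information about cold streams. If $f_j=r_j^2/n$ is the fraction of the density in stream $j$, then

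$$
\frac{\mathbb E[I^2\,|\,\mu]}{n^2}=2-\sum_jf_j^2 . \tag{22}
$$

A measured value below two bounds the largest fraction from below, because $\max_jf_j\ge\sum_jf_j^2$.

The theorem also gives an exact criterion for the Gaussian model.

**Corollary.** *Assume (i)–(iii), and let $f$ be a fixed finite measure without atoms. Then $S$ converges to the circular Gaussian field with spectral measure $f$ if and only if, for all $z$ and all $\varepsilon>0$,*

$$
\lim_{R\to\infty}\ \limsup_{m\to\infty}\ \Pr\Big(\Big|G_R(z)-\int e^{iv\cdot z}f(dv)\Big|>\varepsilon\Big)=0 . \tag{23}
$$

*Proof.* $G_R(z)$ is a continuous functional of $S$. By Eq. (7), condition (23) holds exactly when $\mu=f$ almost surely in every subsequential limit. Theorem 1 then identifies each limit. Conversely, a stationary Gaussian field whose spectrum has no atoms is ergodic, so it has $\mu=f$. ∎

Condition (23) says that regions many de Broglie lengths across have the halo velocity distribution, without clumps or dominant streams. For such a halo the amplitude is Rayleigh distributed, as assumed in Ref. [2], whatever the quantum state.

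For such a halo, $I(\tau)-I(0)$ is a Hermitian form in complex Gaussian variables, with eigenvalues $\pm\lambda$, where $\lambda^2=n^2-|g(\tau)|^2$. It follows that

$$
\Pr\big(|I(\tau)-I(0)|\le x\big)=1-e^{-x/\lambda}.
$$

Thus the fluctuations are typical of individual records and are not due to rare events.

### D. Example

Theorem 1 is asymptotic, and assumption (ii) involves infinitely many uncertain parameters. For the variance of the power, one can work at finite $m$ with only six.

Take a uniform tide, $\Phi=\tfrac12x\cdot\mathcal Ex$, with $\mathcal E$ a constant symmetric matrix and $\|\mathcal E\|<1$. With $t'=t+1$, define

$$
C=\cos(\sqrt{\mathcal E}\,t'),\qquad B=\frac{\tan(\sqrt{\mathcal E}\,t')}{\sqrt{\mathcal E}} .
$$

Direct substitution shows that an initial plane wave of velocity $v$ evolves into

$$
(\det C)^{-1/2}\exp\Big[im\Big(\tfrac12x\cdot\dot CC^{-1}x+v\cdot C^{-1}x-\tfrac12v\cdot Bv\Big)\Big]. \tag{24}
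$$

I put the initial field in a periodic box of volume $\Omega$, measured in de Broglie units, with mode operators $a_v$ and $N_v=a_v^\dagger a_v$. The detector starts at rest at a uniformly random point $y$ and falls freely. By Eq. (24), it sees mode $v$ with phase $v\cdot y-mv\cdot Bv/2$, up to a phase common to all modes. I hold $C$ fixed during the run.

At the time of measurement, write $mB=mB_0+\sigma A$, where $B_0$ is fixed. The symmetric matrix $A$ represents the uncertainty in the tide. It has a smooth, compactly supported probability density and is independent of the initial state. I absorb the known phase from $B_0$ into the state. A filtered power measurement then has the form

$$
Q=\frac1\Omega\sum_{v,v'}F_A(v,v')\,e^{i(v'-v)\cdot y}\,e^{i\sigma(v\cdot Av-v'\cdot Av')/2}\,a_v^\dagger a_{v'} . \tag{25}
$$

For example, CASPEr-Gradient [17] measures the field gradient along an axis $\hat n$. For $C=1$ its kernel is

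$$
F=\Lambda(v)\Lambda(v')\,(\hat n\cdot v)(\hat n\cdot v')\,H\big((v^2-v'^2)/2\big),
$$

where $H$ is the frequency filter applied to the power. For general $C$, replace $v$ by $C^{-1}v$ and divide by $\det C$. If $H$ is smooth and removes the lowest frequencies, then $F_A$ vanishes for $|v-v'|<q$, for some $q>0$.

To quantify clumping, define

$$
g_p(z)=\frac1\Omega\sum_ve^{iv\cdot z}a_v^\dagger a_{v+p},
$$

keeping only modes in a ball that contains the velocities on which $F_A$ is supported. These are the Fourier coefficients in $y$ of $\psi^\dagger(y-z)\psi(y)$. Set

$$
\Gamma(D)=\int\frac{d^3z}{(1+z^2)^2}\sum_{p\ne0}\frac{\langle g_p(z)^\dagger g_p(z)\rangle}{(1+D^2p^2)^4}. \tag{26}
$$

This is the spatial variance of the Fourier-transformed velocity distribution after smoothing with the window $e^{-|y|/D}/8\pi D^3$.

**Theorem 2.** *Let $F_A(v,v')$ be smooth in all its arguments, compactly supported in $(v,v')$, and zero for $|v-v'|<q$. For every state in which the total particle number has finite second moment,*

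$$
\bigg|\,\mathbb E\langle Q^\dagger Q\rangle-\frac1{\Omega^2}\sum_{v,v'}\mathbb E|F_A(v,v')|^2\,\langle N_{v'}(N_v+1)\rangle\bigg|\le c\,\Gamma(\sigma q). \tag{27}
$$

*The constant $c$ depends only on $q$ and on the supports and derivative bounds of $F$ and of the density of $A$. It is independent of the state, the box and $\sigma$.*

*Proof.* Averaging over $y$ pairs the term $(v,v')$ in $Q^\dagger$ with the terms $(v+p,v'+p)$ in $Q$. The operator $a_{v'}^\dagger a_va_{v+p}^\dagger a_{v'+p}$ then has coefficient $L_p(v,v')/\Omega^2$, where

$$
L_p(v,v')=\mathbb E\Big[\overline{F_A(v,v')}\,F_A(v+p,v'+p)\,e^{i\sigma(v-v')\cdot Ap}\Big].
$$

Only $v\ne v'$ contributes. For $p=0$ the operator equals $N_{v'}(N_v+1)$, which gives the sum in Eq. (27). For $p\ne0$ it equals $(a_v^\dagger a_{v+p})^\dagger(a_{v'}^\dagger a_{v'+p})$, with no commutator term.

Write $L_p(v,v')=\iint\ell_p(z,z')\,e^{-iv\cdot z+iv'\cdot z'}d^3z\,d^3z'$. The remainder in Eq. (27) becomes

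$$
\sum_{p\ne0}\iint\ell_p(z,z')\,\langle g_p(z)^\dagger g_p(z')\rangle\,d^3z\,d^3z' . \tag{28}
$$

Put $D=\sigma q$. Applying $(1-\nabla_v^2)^2(1-\nabla_{v'}^2)^2$ to $L_p$ produces factors no larger than $c(1+D^2p^2)^4$. The phase in $L_p$ is linear in $A$, and its gradient has squared Frobenius norm at least $\sigma^2|v-v'|^2p^2/2\ge D^2p^2/2$. Integrating by parts with $(1-\nabla_A^2)^8$ therefore gains a factor $c(1+D^2p^2)^{-8}$. Together these give

$$
|\ell_p(z,z')|\le\frac{c}{(1+z^2)^2(1+z'^2)^2(1+D^2p^2)^4}.
$$

Insert this in Eq. (28), and use

$$
2|\langle g_p(z)^\dagger g_p(z')\rangle|\le\langle g_p(z)^\dagger g_p(z)\rangle+\langle g_p(z')^\dagger g_p(z')\rangle .
$$

The result is Eq. (27). ∎

The sum in Eq. (27) is the Hanbury Brown–Twiss, or Siegert, value of the variance [18]. The mechanism is related to the known fact that linear and quadratic phases reproduce the fourth moments of fully random ones [19].

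For a smooth halo with a virial line, the sum is of order $\nu^2$, whereas a flat time series would make the variance vanish. The two can be reconciled only if $\Gamma$ is also of order $\nu^2$, which requires the velocity distribution itself to vary strongly on the scale $D$.

In ordinary units, $B=T+\mathcal ET^3/3+\dots$, so $\sigma\simeq\delta\mathcal E\,T^3/3\tau_c$. Take $T=1$ Myr and a ten per cent uncertainty in the disc tide $4\pi G\rho$, with $\rho=0.1\,M_\odot\,\text{pc}^{-3}$. Then

$$
\sigma\approx50\,(m/10^{-17}\text{ eV}).
$$

The smoothing length is about $0.04\,q$ pc, independent of the particle mass.

## V. Conclusions

I have classified the limiting signals that any quantum state of UBDM can produce after passing through a slightly uncertain gravitational potential. They are Gaussian fields plus random-phase tones, and they are determined by the local velocity distribution. The power variation proposed in Ref. [5] as a test of coherence is fixed by the line shape, independently of the pointer basis. The virialized Gaussian hypothesis of Ref. [9] follows from a smoothness condition on the halo, with no assumption that the modes are independent.

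There are limits to these results. Theorem 1 covers a fixed number of coherence times as $T/\tau_c\to\infty$, and I have not obtained a convergence rate for the full distribution. The finite-mass bound covers the variance in a uniform tide. Uncertainty in the potential is a physical hypothesis, and I have not derived the smoothness of the halo. Finally, the neglect of DM interactions would need to be revisited at the much lower masses of fuzzy DM.

Time series analysis remains valuable after a discovery. Equation (22) measures the concentration of DM in cold streams or a condensate, and Eq. (21) provides a test of a candidate signal that has no free parameters once the line shape is known.
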